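\documentclass[12pt]{article}
\usepackage{theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
{\theorembodyfont{\upshape}\newtheorem{example}[lemma]{Example}}
{\theorembodyfont{\upshape}\newtheorem{note}[lemma]{Note}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmd}{\,{\rm d}}
\newcommand{\alp}{\alpha}
\newcommand{\bet}{\beta}
\newcommand{\gam}{\gamma}
\newcommand{\del}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\Proof}{\underbar{Proof}{\hskip 0.1in}}
\title{A SHORT PROOF OF THE \\ SPECTRAL ASYMPTOTICS \\
OF AN ELLIPTIC SYSTEM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The large eigenvalues of a generic first order elliptic system with
piecewise constant coefficients approach finitely many arithmetic
progressions, one for each edge of a convex polygon, and the
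perimeter of the polygon gives their density. We present a short
proof of this theorem of Davies. It consists of one passage to a
subsequence and one application of the implicit function theorem,
and needs no subdivision of the plane, no lower bound on the
characteristic function and no contours. The same argument
expresses each large eigenvalue as a convergent series.
\par
keywords: eigenvalue asymptotics, non-self-adjoint systems,
exponential sums, convex polygons.
\end{abstract}

\section{Introduction}

Let $A(x)$ be a piecewise constant $n\times n$ matrix function on a
bounded interval $(\alp,\bet)$, and let $L$ be the operator
\[
Lf=A(x)f'
\]
in $L^2((\alp,\bet),\C^n)$, whose domain consists of those
$f\in W^{1,2}$ for which
\begin{equation}
Sf(\alp)+Tf(\bet)=0. \label{bc}
\end{equation}
Here $S$ and $T$ are fixed $n\times n$ matrices. The eigenvalues of
$L$ are the zeros of an exponential sum $F(z)$, whose exponents span
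a convex polygon $K$.

The main theorem of Davies, \cite[Theorems 2, 5, 6 and Corollary
7]{dav}, concerns the generic case, in which every exponent on the
boundary of $K$ is a vertex. It says that each edge of $K$ gives rise
to one series of eigenvalues, asymptotic to an arithmetic progression
perpendicular to that edge, that only finitely many eigenvalues lie
outside these series, and that the number of eigenvalues of modulus
at most $E$ is $b(K)E/2\pi+O(1)$, where $b(K)$ is the perimeter. We
prove all of this in Theorem~\ref{main}, and then deduce the two Weyl
formulae of \cite{dav}.

The connection between the zeros and the polygon goes back to P\'olya
and Schwengeler, \cite{pol,sch}; see \cite{lan,hitw} for surveys. The
counting formula is known to hold without genericity, by work of
Dickson, \cite{dic,dic2}, and Kazarnovskii has recently treated it by
the argument principle and a compactness lemma, \cite{kaz}. We
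consider only the generic case, in which the zeros can be located
individually. The closest work besides \cite{dav} is that of Bleher
and Mallison, \cite[Section 2]{bm}, who locate them with an
exponentially small error.

Both \cite{dav} and \cite{bm} begin by showing where the zeros are
not. The plane is cut into wedges and strips, four regions for each
edge in \cite{dav}, and uniform estimates show that one term of $F$
outweighs the rest away from certain strips. Inside these strips $F$
is compared with a sum of two terms by Rouch\'e's theorem.

We look instead only at the zeros themselves and at the points of the
progressions. Along a sequence of zeros with a limiting direction, the
equation $F=0$ reduces in the limit to an equation with two terms.
Along a progression, the translates of $F$ are, up to constant
factors, members of a single finite-dimensional family whose
parameters tend to zero. These two observations are
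Theorems~\ref{near} and~\ref{one}, and they replace all of the regions
and estimates.

The main theorem is thus not new, and neither are the tools. The
principle that zeros can accumulate only where two dominant terms tie
underlies P\'olya's work, and in sequential form it is the easy half
of the Beraha--Kahane--Weiss theorem, \cite{bkw,sok}. Following a
simple root by the implicit function theorem is standard. Our
contribution is to show that these two devices suffice.

\section{The Characteristic Function}

Let $(\alp,\bet)$ be divided into consecutive intervals of lengths
$\ell_1,\ldots,\ell_m$, on the $p$th of which $A(x)$ equals an
invertible, diagonalizable matrix $A_p$. The solutions of $Af'=zf$
satisfy $f(\bet)=U(z)f(\alp)$, where
\[
U(z)=\rme^{z\ell_mA_m^{-1}}\cdots\,\rme^{z\ell_1A_1^{-1}}.
\]
The eigenvalues of $L$ are therefore the zeros of
$F(z):=\det(S+TU(z))$. Each entry of $U(z)$ is a linear combination of
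exponentials, so after collecting terms we have
\begin{equation}
F(z)=\sum_{s=1}^R F_s(z),\qquad F_s(z)=\del_s\rme^{z\ol{\gam_s}},
\label{F}
\end{equation}
with distinct $\gam_s\in\C$ and non-zero $\del_s\in\C$. If $R=0$ then
every $z$ is an eigenvalue and if $R=1$ there are none, so we suppose
that $R\geq 2$. Until Theorem~\ref{weyl} we use nothing about $F$
except (\ref{F}). We write $z\cdot\gam:={\rm Re}\,(z\ol{\gam})$, so
that $|F_s(z)|=|\del_s|\rme^{z\cdot\gam_s}$.

Let $K$ be the convex hull of the $\gam_s$. Number these so that
$\gam_1,\ldots,\gam_Q$ are the vertices of $K$ taken anticlockwise, and
let $r_-$ be the index preceding $r$ in this cyclic order. The $r$th
edge has edge vector and outward unit normal
\[
d_r:=\gam_r-\gam_{r_-},\qquad e_r:=-id_r/|d_r|,
\]
and $b(K):=\sum_{r=1}^Q|d_r|$. A segment is regarded as having two
edges, with opposite normals. We call $F$ {\it generic}, and assume
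that it is so, if no edge contains any $\gam_s$ other than its two
ends. Equivalently, for $1\leq r\leq Q$,
\begin{equation}
e_r\cdot(\gam_s-\gam_r)<0\quad\mbox{ whenever } s\neq r,r_-.
\label{gen}
\end{equation}

Fix a value $c_r$ of $\log(-\del_{r_-}/\del_r)$. Then
\begin{equation}
-F_r(z)/F_{r_-}(z)=\rme^{z\ol{d_r}-c_r}, \label{ratio}
\end{equation}
and $e_r\ol{d_r}=-i|d_r|$. Hence the zeros of $F_r+F_{r_-}$ form the
arithmetic progression
\begin{equation}
\zeta_{r,k}:=\frac{c_r}{\ol{d_r}}+\frac{2\pi k}{|d_r|}\,e_r,
\qquad k\in\Z. \label{zeta}
\end{equation}

\section{The Large Zeros}

\begin{theorem}\label{near}
For each $\eps>0$, every zero of $F$ of large enough modulus satisfies
$|z-\zeta_{r,k}|<\eps$ for some $r$ and some $k\geq 0$.
\end{theorem}

\Proof Otherwise there are zeros $z_\nu\to\infty$ lying in none of
these discs, and on passing to a subsequence we may suppose that
$z_\nu/|z_\nu|\to e$. Let $I$ be the set of indices $s$ for which
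$e\cdot\gam_s$ is greatest. If $r\in I$ and $s\notin I$ then
$z_\nu\cdot(\gam_s-\gam_r)\to-\infty$, so
$F_s(z_\nu)/F_r(z_\nu)\to 0$. Dividing the equation $F(z_\nu)=0$ by
$F_r(z_\nu)$ gives
\begin{equation}
\sum_{s\in I}F_s(z_\nu)/F_r(z_\nu)\to 0\quad\mbox{ for each }r\in I.
\label{tie}
\end{equation}
Thus $I$ has more than one element, which means that $e$ is the
outward normal $e_r$ of some edge. By genericity $I=\{r,r_-\}$.

Now (\ref{tie}) says that $-F_r(z_\nu)/F_{r_-}(z_\nu)\to 1$, so this
ratio can be written as $\rme^{w_\nu\ol{d_r}}$ with $w_\nu\to 0$. By
(\ref{ratio}) the point $z_\nu-w_\nu$ is a zero $\zeta_{r,k_\nu}$ of
$F_r+F_{r_-}$, and $k_\nu\to+\infty$ because
$z_\nu\cdot e_r\to+\infty$. This contradicts the choice of the
$z_\nu$.

\begin{theorem}\label{one}
There exists $q\in(0,1)$ with the following property. If $\eps>0$ is
small enough then, for each $r$ and all large $k$, the disc
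$|z-\zeta_{r,k}|<\eps$ contains exactly one zero $z_{r,k}$ of $F$. This
zero is simple, and $z_{r,k}=\zeta_{r,k}+O(q^k)$.
\end{theorem}

\Proof Fix $r$, and for $w\in\C$ and
$t=(t_s)_{s\neq r,r_-}\in\C^{R-2}$ put
\[
\Phi(w,t):=\rme^{w\ol{\gam_r}}-\rme^{w\ol{\gam_{r_-}}}
+\sum_{s\neq r,r_-}t_s\rme^{w\ol{\gam_s}}.
\]
Since $F_{r_-}(\zeta_{r,k})=-F_r(\zeta_{r,k})$, we have the identity
\[
\frac{F(\zeta_{r,k}+w)}{F_r(\zeta_{r,k})}=\Phi(w,t(k)),
\qquad\mbox{where }\;
t_s(k):=\frac{F_s(\zeta_{r,k})}{F_r(\zeta_{r,k})}.
\]
By (\ref{zeta}) each $t_s(k)$ is a geometric progression in $k$. Its
ratio has modulus $\exp(2\pi\,e_r\cdot(\gam_s-\gam_r)/|d_r|)$, which is
less than $1$ by (\ref{gen}). So $t(k)=O(q^k)$ for some $q<1$, which we
may take to be the same for every $r$.

We have $\Phi(0,0)=0$ and $\partial_w\Phi(0,0)=\ol{d_r}\neq 0$. The
implicit function theorem therefore provides a function $\phi$,
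analytic near $0$ and with $\phi(0)=0$, such that for small $\eps$, and
then for $t$ close enough to $0$, the only zero of $\Phi(\cdot,t)$ in
$|w|<\eps$ is a simple one at $w=\phi(t)$. (If $R=2$ there is no
parameter and $\phi=0$.) The zero of $F$ in question is thus
\begin{equation}
z_{r,k}=\zeta_{r,k}+\phi(t(k))=\zeta_{r,k}+O(q^k). \label{exact}
\end{equation}

\begin{note}
Formula (\ref{exact}) represents $z_{r,k}-\zeta_{r,k}$ as a convergent
power series in $R-2$ geometric progressions. The linear part of
$\phi$ is $-\sum_s t_s/\ol{d_r}$, so
\[
z_{r,k}=\zeta_{r,k}
-\frac{F(\zeta_{r,k})}{\ol{d_r}\,F_r(\zeta_{r,k})}+O(q^{2k}).
\]
If $R>2$ then for the $r$th series one may take
$q=\rme^{-2\pi h_r/|d_r|}$, where $h_r$ is the least distance from the
line of the $r$th edge to an exponent not on it.
\end{note}

\section{Spectral Asymptotics}

Let $N(E)$ denote the number of zeros of $F$ with $|z|\leq E$. The
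following is the main theorem, and it holds whether or not
multiplicities are counted.

\begin{theorem}\label{main}
If $F$ is generic then there exist $k_0$ and $q\in(0,1)$ such that,
with finitely many exceptions, its zeros are simple and are the
distinct points
\[
z_{r,k}=\frac{c_r}{\ol{d_r}}+\frac{2\pi k}{|d_r|}\,e_r+O(q^k),
\qquad 1\leq r\leq Q,\quad k\geq k_0.
\]
As $E\to\infty$,
\begin{equation}
N(E)=b(K)E/2\pi+O(1). \label{count}
\end{equation}
\end{theorem}

\Proof Take $\eps$ as in Theorem~\ref{one} and less than every
$\pi/|d_r|$. The directions $e_r$ are all different, so if $k_0$ is
large the discs $|z-\zeta_{r,k}|<\eps$ with $k\geq k_0$ are disjoint,
and each contains exactly one zero. By Theorem~\ref{near} the remaining
zeros form a bounded set, which is finite because $F$ is entire and
not identically zero. Finally $|z_{r,k}|=2\pi k/|d_r|+O(1)$, so the
$r$th series contributes $|d_r|E/2\pi+O(1)$ to $N(E)$. Adding these
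contributions gives (\ref{count}).

\begin{note}
As $k\to\infty$ we have $z_{r,k}\cdot d_r\to\log|\del_{r_-}/\del_r|$
and $z_{r,k}\cdot e_r\to+\infty$. The large eigenvalues therefore lie
in arbitrarily thin half-strips around the lines $|F_r|=|F_{r_-}|$,
which is Theorem 2 of \cite{dav}. Theorems 5 and 6 and Corollary 7 of
that paper are contained in (\ref{zeta}), (\ref{exact}) and
(\ref{count}) respectively.
\end{note}

To express $b(K)$ in terms of $A(x)$ we need a classical fact.

\begin{lemma}\label{add}
If $P$ and $P'$ are convex polygons, possibly segments or points, then
$b(P+P')=b(P)+b(P')$.
\end{lemma}

\Proof For a unit vector $e$ let $P^e$ be the set of points $\gam\in P$
at which $e\cdot\gam$ is greatest. This is a point or a segment
perpendicular to $e$, and $b(P)$ is the sum over $e$ of its length.
Now $(P+P')^e=P^e+(P')^e$, and the lengths of parallel segments add.

\bigskip
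Let $a_{p,1},\ldots,a_{p,n}$ be the eigenvalues of $A_p$, repeated
according to multiplicity. We consider two types of boundary
condition.
\begin{itemize}
\item[(i)] $f(\alp)\in\C u$ and $\langle f(\bet),v\rangle=0$, where
$u,v$ are non-zero vectors. Here we take
$F(z):=\langle U(z)u,v\rangle$, whose zeros are again the eigenvalues,
and let $K_p$ be the convex hull of
$a_{p,1}^{-1},\ldots,a_{p,n}^{-1}$.
\item[(ii)] The general condition (\ref{bc}). Here we let $K_p$ be the
sum over $j$ of the segments $[0,a_{p,j}^{-1}]$, so that
$b(K_p)=2\sum_{j=1}^n|a_{p,j}|^{-1}$ by Lemma~\ref{add}.
\end{itemize}
In both cases put $b(x):=b(K_p)$ on the $p$th interval, and
$K_*:=\sum_{p=1}^m\ell_pK_p$. The next result contains Theorems 11 and
14 of \cite{dav}, under the hypotheses used in their proofs.

\begin{theorem}\label{weyl}
Suppose that $F$ is generic and that every vertex of $K_*$ occurs among
the numbers $\ol{\gam_s}$. Then, in either case,
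\begin{equation}
N(E)=\frac{E}{2\pi}\int_\alp^\bet b(x)\rmd x+O(1). \label{int}
\end{equation}
\end{theorem}

\Proof Diagonalize each factor of $U(z)$. In case (i), multiplying out
shows that each $\ol{\gam_s}$ has the form
$\sum_p\ell_p\,a_{p,j(p)}^{-1}$. In case (ii), $\det(S+TU(z))$ is a
linear combination of the minors of $U(z)$, including the empty minor
$1$. Expanding these by the Cauchy--Binet formula shows that each
$\ol{\gam_s}$ has the form
\begin{equation}
\sum_{p=1}^m\ell_p\sum_{j\in J_p}a_{p,j}^{-1}, \label{subsets}
\end{equation}
where $J_1,\ldots,J_m$ are subsets of $\{1,\ldots,n\}$, all of the same
size. In both cases every $\ol{\gam_s}$ lies in $K_*$, so by hypothesis
$K_*$ is the mirror image of $K$. Lemma~\ref{add} gives
\[
b(K)=\sum_{p=1}^m\ell_p\,b(K_p)=\int_\alp^\bet b(x)\rmd x,
\]
and (\ref{int}) follows from (\ref{count}).

\begin{example}
The hypothesis in case (ii) needs some care. Suppose first that $m=1$
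and that $V^{-1}A_1V$ is diagonal. The coefficient belonging to $J_1$
in (\ref{subsets}) is $\det V^{-1}$ times the determinant whose $j$th
column is taken from $TV$ if $j\in J_1$ and from $SV$ otherwise. The
hypotheses therefore hold for almost all $S$ and $T$, provided no two
of the $a_{1,j}$ have a real ratio.

If $m\geq 2$ then the sets $J_p$ cannot be chosen independently,
because their sizes must agree, and the hypothesis becomes a real
restriction. Take $n=1$, $m=2$, $\ell_1=\ell_2=1$ and $A_p=a_p$, with
$a_1/a_2$ not real. Then $F(z)=S+T\rme^{z(1/a_1+1/a_2)}$, so whenever
$ST\neq 0$ we have
\[
N(E)=\left|a_1^{-1}+a_2^{-1}\right|E/\pi+O(1).
\]
Formula (\ref{int}) would give the strictly larger coefficient
$(|a_1|^{-1}+|a_2|^{-1})/\pi$. Thus, for $m\geq 2$, Theorem 14 of
\cite{dav} cannot be read as a statement about almost all systems.
Theorem~\ref{main} is unaffected, since it refers to the exponents
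which actually occur.
\end{example}

\end{document}
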